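\documentclass[reqno,10pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\no}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[A short proof of force reconstruction in 2D NSE]{A short proof of the reconstruction of driving forces from low-mode observations in the 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article revisits a theorem of Martinez on the two-dimensional periodic Navier--Stokes equations: an unknown time-dependent force, supported on the observed Fourier modes, is recovered at a geometric rate by iterating a nudging scheme. A short proof is given, based on one $L^2$ energy estimate and Bernstein's inequality. Since the error in the force lies in the modes on which the nudging acts, the nudging parameter alone can supply the contraction. No $H^2$ bound on the flow and no $H^1$ estimate of the synchronization error is needed. The required observational cutoff is reduced to a universal multiple of the Grashof number. With one further elementary inequality, the same argument also gives the theorem when the nudging parameter obeys the customary upper bound.
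\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} unknown external force, model error, data assimilation, nudging, Navier--Stokes equations}

\section{Introduction}

The forces that drive a fluid are often harder to measure than its large-scale motion, and it is natural to ask whether they can be inferred from that motion. We consider this question for the two-dimensional Navier--Stokes equations (2D NSE)
\begin{equation}\label{eq:intro}
 \partial_tu+(u\cdot\nabla)u=\nu\Delta u-\nabla p+f,\qquad \nabla\cdot u=0,
\end{equation}
on the periodic box $\Omega=[0,2\pi]^2$. The viscosity $\nu>0$ is known, as is the projection $P_Nu(t)$ of the velocity onto the wavenumbers $|k|\le N$. The force $f=P_Nf$ is unknown and may depend on time.

One cannot read $f$ off from \eqref{eq:intro}, because the unobserved modes act on the observed ones through the nonlinearity. On the other hand, sufficiently many low modes determine the high modes asymptotically in time \cite{FP}, and the nudging scheme of Azouani, Olson, and Titi \cite{AOT} computes them when the force is known. Martinez \cite{M} proposed to alternate two steps: run the nudging scheme with a guess for the force, and insert the resulting high modes into \eqref{eq:intro} to improve the guess. His main result \cite[Theorem 4.1]{M} states that, for a suitable nudging parameter $\mu$, each cycle reduces the error in the force by a prescribed factor $\beta\in(0,1)$, provided that
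\begin{equation}\label{cond:M}
 \beta^2N^2>c(\sigma_1+G)G^2.
\end{equation}
Here $G$ is the Grashof number, $\sigma_1\ge1$ is a shape factor of $f$, and $c$ depends on the relative error of the first guess.

The proof in \cite{M} works with $\mu\lesssim\nu N^2$, so it must keep careful track of powers of $N$. It does so by combining an $H^1$ estimate for the synchronization error $w$, an interpolation estimate for the Reynolds stress, and a uniform $H^2$ bound on $u$. We show that all three can be avoided. The error $g$ in the force satisfies $g=P_Ng$, so in the energy balance for $w$ it is paired only with $P_Nw$, which is damped at rate $\mu$. Hence, once $N\gtrsim G$, one eventually has $\no{w}_{L^2}\lesssim\mu^{-1/2}\sup_t\no{g}_{L^2}$ for \emph{all} large $\mu$. The next error in the force is a low-mode projection of a quadratic expression, so it is controlled by $\no{w}_{L^2}$ with a constant depending on $N$. That constant is harmless, because $\mu$ is chosen last.

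This proves the theorem, and with the weaker hypothesis $N\gtrsim G$ (Theorem \ref{thm:main}). The statement in \cite{M} does not restrict the size of $\mu$, but the proof there yields $\mu\lesssim\nu N^2$. We recover this additional information in Theorem \ref{thm:bounded}, under the hypothesis $\beta N\gtrsim G$, which is again weaker than \eqref{cond:M}.

The algorithm, the identity \eqref{eq:identity} for its error, and the induction over stages are due to Martinez \cite{M}. The closest later argument is that of Farhat, Larios, Martinez, and Whitehead \cite{FLMW}, for steady forces and a modified update. They already use an $L^2$ bound on $w$ and move the derivative in the nonlinearity onto the low modes, as we do, while retaining the restriction $\mu\lesssim\nu N^2$ and an $H^2$ bound on $u$. Br\"ocker, Carigi, Kuna, and Martinez \cite{BCKM} extend the algorithm to forces whose high modes are a function of their low modes; we do not treat that class. Nudging without an upper bound on $\mu$ is studied in \cite{DLR,CFMV}, and it is used for viscosity identification in \cite{MSW}. In particular, \cite{CFMV} points out that derivatives can be lost freely on the low modes when $\mu$ is large. The decay like $\mu^{-1/2}$ of the effect of a model error appears in \cite{CFLS}. What is added here is the observation that these ideas reduce the theorem of \cite{M} to a single energy estimate.

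Sections \ref{sect:notation} and \ref{sect:algorithm} fix the setting and recall the algorithm, and Section \ref{sect:results} states the results. The argument occupies Sections \ref{sect:outline}--\ref{sect:proof}. Appendix \ref{sect:app} contains a product estimate that is used only for Theorem \ref{thm:bounded}.

\section{Notation and Preliminaries}\label{sect:notation}

We write $\no{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\Omega)$, for scalar, vector, or matrix fields. Fourier coefficients are normalized by $\hat a(k)=(2\pi)^{-2}\int_\Omega ae^{-ik\cdot x}\,dx$, so that $\no{a}=2\pi\no{\hat a}_{\ell^2}$. For $N\ge1$, $P_N$ is the projection onto $|k|\le N$, and $Q_N=I-P_N$. Let $H$ be the space of periodic, mean-free, divergence-free $L^2$ vector fields, and let $V=H\cap H^1$. With $P$ the Leray projection, $A=-P\Delta$, and $B(a,b)=P(a\cdot\nabla)b$, equation \eqref{eq:intro} becomes
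\begin{equation}\label{eq:nse}
 \frac{du}{dt}+\nu Au+B(u,u)=f .
\end{equation}

We use the standard identities $\ip{B(a,b)}{b}=0$ for $a,b\in V$ and $\ip{B(a,a)}{Aa}=0$ for $a\in V\cap H^2$, and the Poincar\'e and Ladyzhenskaya inequalities
\begin{equation}\label{est:basic}
 \no{a}\le\no{\nabla a},\qquad N\no{Q_Na}\le\no{\nabla a},\qquad \no{a}_{L^4}^2\le c_L\no{a}\no{\nabla a},\qquad a\in V,
\end{equation}
where $c_L\ge1$ is an absolute constant; see \cite{CF,T}. We also use Bernstein's inequality in the form
\begin{equation}\label{est:bernstein}
 \no{P_NB(a,b)}\le N\no{P_N(a\otimes b)}\le N^2\no{a}\no{b},\qquad a,b\in V.
\end{equation}
The first bound holds because $B(a,b)=P\nabla\cdot(a\otimes b)$. The second holds because $P_N$ retains at most $9N^2$ Fourier coefficients of $a\otimes b$, each of size at most $(2\pi)^{-2}\no{a}\no{b}$.

The only other outside ingredient is the existence of strong solutions.

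\begin{Thm}\label{thm:wp}
Let $\mu\ge0$, $s\ge0$, $F\in L^\infty(s,\infty;H)$, and $v^0\in V$. Then the problem
\[
 \frac{dv}{dt}+\nu Av+B(v,v)+\mu P_Nv=F,\qquad v(s)=v^0,
\]
has a unique solution with $v\in C([s,T];V)\cap L^2(s,T;H^2)$ and $\frac{dv}{dt}\in L^2(s,T;H)$ for all $T>s$.
\end{Thm}

For $\mu=0$ this is classical \cite{CF,T}. The same Galerkin proof applies to every $\mu>0$, since the bounded operator $\mu P_N$ only adds nonnegative terms to the dissipation in the energy, enstrophy, and uniqueness estimates; see also \cite{AOT} and \cite[Section 2]{CFMV}. No upper bound on $\mu$ is involved.

Throughout, $t_0\ge0$ is fixed, $f=P_Nf$ is a bounded continuous function from $[t_0,\infty)$ to $H$ that is not identically zero, and $u$ solves \eqref{eq:nse} with $u(t_0)\in V$. Set
\[
 G:=\frac{\sup_{t\ge t_0}\no{f(t)}}{\nu^2},\qquad
 \sigma_1:=\frac{\sup_{t\ge t_0}\no{\nabla f(t)}}{\sup_{t\ge t_0}\no{f(t)}}\ge1.
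\]
Pairing \eqref{eq:nse} with $Au$ gives $\frac{d}{dt}\no{\nabla u}^2+\nu\no{\nabla u}^2\le\nu^3G^2$. Hence there is a time $t_*\ge t_0$ such that
\begin{equation}\label{est:u}
 \no{u(t)}\le\no{\nabla u(t)}\le2\nu G,\qquad t\ge t_*.
\end{equation}
This is the only bound on $u$ that we need.

\section{Description of the Algorithm}\label{sect:algorithm}

We recall the scheme of \cite[Section 3]{M}. Fix $\mu>0$ and a bounded continuous first guess $f_0:[t_0,\infty)\to H$. As in that section, we assume $f_0=P_Nf_0$; this assumption will be dropped in Theorem \ref{thm:bounded}. At stage $n\ge1$, given $f_{n-1}$, a time $t_{n-1}$, and an arbitrary $v_n^0\in V$, solve
\begin{equation}\label{eq:nudge}
 \frac{dv_n}{dt}+\nu Av_n+B(v_n,v_n)=f_{n-1}-\mu P_N(v_n-u),\qquad v_n(t_{n-1})=v_n^0 .
\end{equation}
For $t\ge t_{n-1}$, define
\begin{equation}\label{eq:update}
 u_n:=P_Nu+Q_Nv_n,\qquad f_n:=\frac{d}{dt}P_Nu+\nu AP_Nu+P_NB(u_n,u_n).
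\end{equation}
Then choose a time $t_n>t_{n-1}$ at which to begin the next stage. Both \eqref{eq:nudge} and \eqref{eq:update} involve $u$ only through $P_Nu$, and $f_n=P_Nf_n$ by construction. We extend $f_n$ to $[t_0,t_{n-1}]$ by its value at $t_{n-1}$; the extension plays no role. The errors are measured by
\[
 e_n:=\sup_{t\ge t_n}\no{f_n(t)-f(t)},\qquad \gamma_0:=\frac{e_0}{\nu^2G}.
\]

\begin{Rmk}\label{rmk:stop}
If $e_{n-1}=0$, the force has been recovered exactly. The algorithm then stops, and we set $f_m=f_{n-1}$ and $t_m=t_{m-1}+1$ for $m\ge n$. This case is tacitly set aside in \cite{M}, where the formula for $t_n$ involves division by $e_{n-1}$.
\end{Rmk}

\section{Statements of Results}\label{sect:results}

\begin{Thm}\label{thm:main}
Let $\beta\in(0,1)$, and suppose that
\begin{equation}\label{cond:main}
 N\ge8c_LG,\qquad \frac{\mu}{\nu}\ge\max\left\{N^2,\ \Big(\frac{16NG}{\beta}\Big)^2,\ \frac{8\gamma_0G}{\beta}\right\}.
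\end{equation}
Then there are times $t_0<t_1<t_2<\cdots$ such that, for every $n\ge1$, $f_n=P_Nf_n$ belongs to $C([t_0,\infty);H)\cap L^\infty(t_0,\infty;H)$ and
\begin{equation}\label{est:main}
 \sup_{t\ge t_n}\no{f_n(t)-f(t)}\le\beta\sup_{t\ge t_{n-1}}\no{f_{n-1}(t)-f(t)} .
\end{equation}
\end{Thm}

Since $\beta<1$ and $\sigma_1+G\ge1$, condition \eqref{cond:M} with $c=64c_L^2$ implies $N\ge8c_LG$. We therefore obtain the main theorem of \cite{M}.

\begin{Cor}[{\cite[Theorem 4.1]{M}}]\label{cor:M}
There is a constant $c>0$, depending at most on $\gamma_0$, with the following property. If $\beta\in(0,1)$ and $\beta^2N^2>c(\sigma_1+G)G^2$, then there is $\mu>0$ for which the conclusion of Theorem \ref{thm:main} holds.
\end{Cor}

\begin{Rmk}
In Theorem \ref{thm:main}, the condition on $N$ does not involve $\beta$, $\gamma_0$, or $\sigma_1$. Moreover, the assumption in \cite{M} that the initial velocity lies in prescribed balls of $H^1$ and $H^2$ is not needed.
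\end{Rmk}

The price of Theorem \ref{thm:main} is a large nudging parameter. The next result shows that $\mu$ may instead be kept below any prescribed multiple of $\nu N^2$.

\begin{Thm}\label{thm:bounded}
Let $\beta\in(0,1)$ and $\theta\in(0,1]$, and suppose that
\begin{equation}\label{cond:bounded}
 \beta N\ge64c_L\theta^{-2}(1+\gamma_0)G,\qquad \mu=\theta\nu N^2.
\end{equation}
Then the conclusion of Theorem \ref{thm:main} holds, even if $f_0\ne P_Nf_0$.
\end{Thm}

Condition \eqref{cond:M} with $c=\big(64c_L\theta^{-2}(1+\gamma_0)\big)^2$ implies the inequality in \eqref{cond:bounded}. Taking $\theta=\min\{1,\tilde c\}$, we see that Corollary \ref{cor:M} also holds with an arbitrary first guess and with the constraint $\mu\le\tilde c\nu N^2$ of \cite[Theorem 3.1]{M}.

\section{Reduction of the Convergence Argument}\label{sect:outline}

Let $g_n:=f_n-f$, $w_n:=v_n-u$, and $q_n:=Q_Nw_n$, so that $u_n=u+q_n$. Apply $P_N$ to \eqref{eq:nse} and subtract the result from the definition of $f_n$. Since $P_Nf=f$, we obtain
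\begin{equation}\label{eq:identity}
 g_n=P_N\big[B(u,q_n)+B(q_n,u)+B(q_n,q_n)\big],\qquad t\ge t_{n-1}.
\end{equation}
By \eqref{est:bernstein}, $g_n$ is continuous in time, and hence so is $f_n$. By \eqref{est:bernstein}, \eqref{est:u}, and $\no{q_n}\le\no{w_n}$,
\begin{equation}\label{est:stress}
 \no{g_n}\le4\nu GN^2\no{w_n}+N^2\no{w_n}^2,\qquad t\ge\max\{t_{n-1},t_*\}.
\end{equation}
It remains to bound $\no{w_n}$ by a small multiple of $e_{n-1}$.

\section{Sensitivity Estimate}\label{sect:sensitivity}

\begin{Prop}\label{prop:sens}
Suppose that $\kappa:=\min\{\mu,\nu N^2\}\ge64c_L^2\nu G^2$ and $0<e_{n-1}<\infty$. Suppose also that $g_{n-1}=P_Ng_{n-1}$ or that $\mu\le\nu N^2$. Then
\[
 \no{w_n(t)}\le\frac{2e_{n-1}}{\sqrt{\mu\kappa}}\qquad\text{for all sufficiently large }t.
\]
\end{Prop}

\begin{proof}
Write $w=w_n$, $g=g_{n-1}$, $e=e_{n-1}$, and let $t\ge s:=\max\{t_{n-1},t_*\}$. Subtracting \eqref{eq:nse} from \eqref{eq:nudge} gives
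\[
 \frac{dw}{dt}+\nu Aw+\mu P_Nw+B(v_n,w)+B(w,u)=g.
\]
Pairing with $w$, we find
\[
 \frac12\frac{d}{dt}\no{w}^2+D=\ip{g}{w}-\ip{B(w,u)}{w},\qquad D:=\nu\no{\nabla w}^2+\mu\no{P_Nw}^2.
\]
By \eqref{est:basic}, $D\ge\nu N^2\no{Q_Nw}^2+\mu\no{P_Nw}^2\ge\kappa\no{w}^2$. Hence, by \eqref{est:basic} and \eqref{est:u},
\[
 |\ip{B(w,u)}{w}|\le c_L\no{\nabla u}\no{w}\no{\nabla w}\le2c_LG\sqrt{\frac{\nu}{\kappa}}\,D\le\frac D4 .
\]
If $g=P_Ng$, then $|\ip{g}{w}|\le e\no{P_Nw}$. If $\mu\le\nu N^2$, then $\kappa=\mu$, and we use $|\ip{g}{w}|\le e\no{w}$. In either case,
\[
 |\ip{g}{w}|\le e\sqrt{\frac D\mu}\le\frac D4+\frac{e^2}{\mu}.
\]
Therefore $\frac{d}{dt}\no{w}^2+\kappa\no{w}^2\le2e^2/\mu$, and Gronwall's inequality yields
\begin{equation}\label{est:gronwall}
 \no{w(t)}^2\le\exp(-\kappa(t-s))\no{w(s)}^2+\frac{2e^2}{\mu\kappa}.
\end{equation}
For large $t$, the first term on the right is at most the second.
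\end{proof}

\section{Proofs of the Theorems}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction. Suppose that $t_{n-1}$ and a continuous $f_{n-1}=P_Nf_{n-1}$ have been constructed, with $e_{n-1}\le e_0=\gamma_0\nu^2G$. By Remark \ref{rmk:stop}, we may assume that $e_{n-1}>0$. By \eqref{cond:main}, Proposition \ref{prop:sens} applies with $\kappa=\nu N^2$. So there is $t_n>\max\{t_{n-1},t_*\}$ such that $\no{w_n(t)}\le2e_{n-1}/(N\sqrt{\mu\nu})$ for $t\ge t_n$. Inserting this into \eqref{est:stress}, we get
\[
 e_n\le\left(8NG\sqrt{\frac{\nu}{\mu}}+4\gamma_0G\,\frac{\nu}{\mu}\right)e_{n-1}\le\beta e_{n-1},
\]
since each term in parentheses is at most $\beta/2$ by \eqref{cond:main}. This is \eqref{est:main}. In particular $e_n\le e_0$, and $f_n$ is bounded because it is continuous on $[t_0,t_n]$ and $e_n<\infty$. The induction is complete.
\end{proof}

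\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We use the same induction, with a better bound for the two linear terms in \eqref{eq:identity}. Apply the first inequality in \eqref{est:bernstein}, and then Lemma \ref{lem:product} to each entry of $u\otimes q_n$ and $q_n\otimes u$. Each of the two terms is then at most $4N\no{\nabla u}\no{q_n}$, so \eqref{est:stress} improves to
\[
 \no{g_n}\le16\nu GN\no{w_n}+N^2\no{w_n}^2 .
\]
By \eqref{cond:bounded}, Proposition \ref{prop:sens} applies with $\kappa=\mu=\theta\nu N^2$, whether or not $g_{n-1}=P_Ng_{n-1}$. It gives $t_n>\max\{t_{n-1},t_*\}$ such that $\no{w_n(t)}\le2e_{n-1}/(\theta\nu N^2)$ for $t\ge t_n$. Hence
\[
 e_n\le\left(\frac{32G}{\theta N}+\frac{4\gamma_0G}{\theta^2N^2}\right)e_{n-1}\le\beta e_{n-1},
\]
since each term in parentheses is at most $\beta/2$ by \eqref{cond:bounded} and $N\ge1$.
\end{proof}

\begin{Rmk}
The relaxation periods are explicit. By \eqref{est:gronwall}, with $s=\max\{t_{n-1},t_*\}$, one may take any $t_n>s$ such that
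\[
 t_n-s\ge\frac1\kappa\ln\left(1+\frac{\mu\kappa\no{w_n(s)}^2}{2e_{n-1}^2}\right).
\]
Also, the proofs use $e_{n-1}$ only as a positive upper bound for $\no{g_{n-1}}$. If $e_0>0$, they can be run with $\beta^{n-1}e_0$ in its place. This gives $e_n\le\beta^ne_0$ for all $n$ without the stopping rule of Remark \ref{rmk:stop}.
\end{Rmk}

\appendix

\section{A Product Estimate across the Cutoff}\label{sect:app}

The following bound would be immediate with $\no{a}_{L^\infty}$ in place of $\no{\nabla a}$. Although $H^1$ does not embed in $L^\infty$, it holds because $P_N(ab)$ only involves interactions that cross the circle $|k|=N$. The proof is a Cauchy--Schwarz argument of the familiar Schur type.

\begin{Lem}\label{lem:product}
Let $N\ge1$, and let $a\in H^1$ and $b=Q_Nb\in L^2$ be periodic scalar functions. Then
\[
 \no{P_N(ab)}\le4\no{\nabla a}\no{b}.
\]
\end{Lem}

\begin{proof}
For $k\in\Z^2$, put $d(k)=1+\big||k|-N\big|$. Let $E_k$ be the set of $l\in\Z^2$ such that $d(l)\le d(k)$ and exactly one of $|k|,|l|$ exceeds $N$. We first show that
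\begin{equation}\label{est:lattice}
 \sum_{l\in E_k}|k-l|^{-2}\le16\pi^2 .
\end{equation}
Write $\delta=d(k)$. If $l\in E_k$, then $|k-l|\ge\max\{1,\delta-1\}\ge\delta/2$. Thus every $x$ in the unit square centered at $l$ satisfies
\[
 \big||x|-N\big|\le\delta,\qquad \delta^2+|x-k|^2\le8|k-l|^2 .
\]
Let $(r,\vartheta)$ be polar coordinates for $x$, with $\vartheta\in[-\pi,\pi]$ measured from a ray containing $k$. Then $|x-k|\ge r\sin(\min\{|\vartheta|,\pi/2\})\ge r|\vartheta|/\pi$. Since the squares do not overlap,
\[
 \sum_{l\in E_k}|k-l|^{-2}\le8\int_{\max\{0,N-\delta\}}^{N+\delta}\int_{\R}\frac{r\,d\vartheta\,dr}{\delta^2+(r\vartheta/\pi)^2}\le8\cdot2\delta\cdot\frac{\pi^2}{\delta},
\]
which is \eqref{est:lattice}.

Now let $\phi=P_N\phi$. By Parseval's identity,
\[
 |\ip{ab}{\phi}|\le(2\pi)^2\sum_{|k|\le N<|l|}|\hat a(k-l)|\,|\hat b(l)|\,|\hat\phi(k)| .
\]
Every pair in this sum has $l\in E_k$ or $k\in E_l$. By the Cauchy--Schwarz inequality and \eqref{est:lattice}, the pairs with $l\in E_k$ contribute at most
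\[
 (2\pi)^2\Big(\sum_{k,l}|k-l|^2|\hat a(k-l)|^2|\hat b(l)|^2\Big)^{1/2}\Big(\sum_k|\hat\phi(k)|^2\sum_{l\in E_k}|k-l|^{-2}\Big)^{1/2}\le2\no{\nabla a}\no{b}\no{\phi}.
\]
Exchanging the roles of $b$ and $\phi$ gives the same bound for the pairs with $k\in E_l$. Taking $\phi=P_N(ab)$ finishes the proof.
\end{proof}

\end{document}
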